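\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}

\title[Hinch's thread]{Hinch's inextensible thread in a viscous flow: existence of solutions and straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Hinch's model of a perfectly flexible inextensible thread carried by a viscous flow. It is a degenerate system with an unknown tension, anisotropic drag and no bending stiffness. We construct global generalized solutions for all rectifiable initial threads. In every incompressible planar linear flow with open streamlines, including simple shear, we prove that an unfolded thread of arbitrary amplitude straightens, with the rate and the profile predicted by Hinch's linearized theory. In linear flows with one expanding direction and all others contracting, we classify the limits of all threads.
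\end{abstract}
\maketitle

\section{Introduction}

A \emph{thread} is a curve that resists stretching but not bending. In 1976 Hinch \cite{Hinch} derived the equations of motion of a thread with free ends in a slow viscous flow. He solved their linearization about a straight thread, computed some large distortions numerically, and concluded that the flow straightens the thread. His system is a basic model in the theory of flexible fibres, see the survey \cite{Survey}. As far as we know, neither the existence of solutions nor the straightening has been proved for the nonlinear equations.

The existing well-posedness theory of immersed inextensible filaments relies on bending stiffness, which makes the equations parabolic of fourth order. See \cite{MO} for local drag laws and \cite{Ohm,Zhou} for nonlocal ones. Without stiffness, Shi and Vorotnikov \cite{SV} and Telciyan and Vorotnikov \cite{TV} constructed global generalized solutions for a string and for a triod falling under gravity with \emph{isotropic} drag. Those problems are approximated by gradient flows of convex functionals in $L^2$. A slender body in a viscous fluid, however, moves twice as easily along its axis as across it \cite{Cox}. The mobility then depends on the unknown tangent, and the $L^2$ gradient structure is lost.

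Put $I=(-1,1)$. Hinch's equations for the position $\eta(t,s)\in\R^d$, $d\ge2$, and the tension $\sigma(t,s)$ are
\begin{equation}\label{H}
\begin{cases}
\eta_t=u(t,\eta)+(\mathrm{Id}+\eta_s\otimes\eta_s)(\sigma\eta_s)_s,\\
|\eta_s|=1,
\end{cases}
\qquad t>0,\ s\in I,
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{BC}
\sigma(t,\pm1)=0,\qquad \eta(0,s)=\alpha(s).
\end{equation}
Here $u$ is the given velocity of the fluid. The diffusion coefficient in \eqref{H} is the unknown $\sigma$. It vanishes at the ends, and the system is backward parabolic wherever it is negative. Since a thread cannot sustain compression, we require $\sigma\ge0$. As in \cite{SV,TV}, a \emph{generalized solution} may be slack, $|\eta_s|<1$, where $\sigma=0$; see Definition \ref{def}.

We write $Q_T=(0,T)\times I$ and $w(s)=1-s^2$. Integrals without a specified domain are over $I$, and $\bar\eta=\frac12\int\eta$.

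\begin{rem}[Standing assumptions]
The initial thread $\alpha$ is Lipschitz and $|\alpha_s|=1$ a.e. The field $u$ and its spatial gradient are continuous on $[0,\infty)\times\R^d$, and $|\nabla u|\le\Lambda$. A flow is \emph{linear} if $u=Ax$ with a constant matrix $A$.
\end{rem}

\begin{thm}[Global existence]\label{T1}
Problem \eqref{H}, \eqref{BC} has a global generalized solution. Moreover:
\begin{enumerate}
\item[(i)] Let $u=Ax$. Assume that $\alpha_s$ has bounded variation and takes values in a closed convex cone $\K$ such that $e^{tA}\K\subset\K$ for $t\ge0$, and $v\cdot Av\ge0$, $v\cdot v'\ge0$ for all $v,v'\in\K$. Then the solution can be chosen so that $|\eta_s|=1$ a.e.
\item[(ii)] If \eqref{H}, \eqref{BC} has a solution in $C^2(\overline{Q_T})$ whose tension is at least $cw$ for some $c>0$, then every generalized solution coincides with it on $Q_T$.
\end{enumerate}
\end{thm}

Examples for (i) are the sector $|x_2|\le x_1$ in the straining flow $u=(x_1,-x_2)$ and the positive quadrant in the shear flow $u=(x_2,0)$.

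To state the straightening theorem, let
\begin{equation}\label{open}
d=2,\qquad u=Ax,\qquad A\ne0,\qquad \operatorname{tr}A=0,\qquad \det A\le0 .
\end{equation}
Let $\mu=\sqrt{-\det A}$, let $\ell$ be a unit vector with $A^{\top}\ell=\mu\ell$, and set
\[
\rho(t)=|e^{tA}\ell|,\qquad p(t)=e^{tA}\ell/\rho(t),\qquad q(t)=p(t)^\perp .
\]
Thus $p$ is the direction of a rigid rod in the flow, and $\rho$ is the stretch of a material line. It grows like $e^{\mu t}$ if $\mu>0$, and like $t$ in simple shear, where $\mu=0$. In the linearization of \eqref{H} about the rod, the transversal mode given by the Jacobi polynomial of degree $k$ decays like $\rho^{-1-k(k+3)/4}$, cf.\ \cite{Hinch}. The slowest distortion is therefore a parabola of size $\rho^{-7/2}$.

\begin{thm}[Straightening]\label{T2}
Assume \eqref{open} and that $\ell\cdot\alpha_s\ge\kappa$ a.e.\ for some $\kappa>0$. Then every generalized solution satisfies
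\begin{equation}\label{straight}
\max_{s}|\eta(t,s)-\bar\eta(t)-s\,p(t)|=O(\rho^{-2}),\qquad t\to\infty .
\end{equation}
Furthermore, there are a constant $c_*$ and functions $c_0(t),c_1(t)$ such that
\begin{equation}\label{profile}
q\cdot\eta=c_0(t)+c_1(t)s+c_*\,\rho^{-7/2}s^2+O(\rho^{-15/4})\quad\text{in }L^2(I;w\,ds).
\end{equation}
\end{thm}

The hypothesis asks only that the tangents lie strictly inside a certain half-plane. It involves neither smallness nor smoothness. Without it the thread may stay folded, and the next result lists the possible outcomes in flows of saddle type. For $k\in\mathbb N$ divide $I$ into $k$ equal intervals, and let $z_k$ be the piecewise affine function with the values $-1/k,1/k,-1/k,\dots$ at the division points. Put $z_\infty=0$.

\begin{thm}[Limits of arbitrary threads]\label{T3}
Let $u=Ax$ in $\R^d$. Assume that $A$ has a simple eigenvalue $\mu>0$ with unit eigenvector $p$, and that its other eigenvalues have negative real parts. Then for every generalized solution there are $k\in\mathbb N\cup\{\infty\}$ and a sign such that $\eta(t,\cdot)-\bar\eta(t)\to\pm z_k\,p$ uniformly as $t\to\infty$.
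\end{thm}

We do not prove uniqueness beyond Theorem \ref{T1}(ii). Theorems \ref{T2} and \ref{T3} do not depend on it, since they hold for all generalized solutions.

The relaxed constraint and its approximation by a convex energy come from \cite{SV,TV}. The new obstacle is the tangential drag $\sigma_s\eta_s$, which in the slack region is a product of two weakly convergent factors. We overcome it by an energy identity that forces the derivatives of the tensions to converge strongly. The long-time analysis uses two further facts. The tension is semiconvex in $s$ for every generalized solution. In a linear flow, all components of $e^{-tA}\eta$ solve one scalar equation, and semiconvexity gives a maximum principle for it.

Section \ref{S2} introduces the approximating problem, and in Section \ref{S3} we pass to the limit. Section \ref{S4} is devoted to the tension. Theorems \ref{T3} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}.

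\section{Approximating problem}\label{S2}

In terms of $\psi=\sigma\eta_s$, the first equation of \eqref{H} is
\begin{equation}\label{eq}
\eta_t=u(t,\eta)+\psi_s+\sigma_s\eta_s .
\end{equation}
We replace the thread by a chain of beads joined by stiff springs that can only pull. Let $h=2/n$, $s_j=-1+jh$ and $I_j=(s_{j-1},s_j)$. Given $\eta_1,\dots,\eta_n\in\R^d$, put, for $1\le j\le n-1$,
\[
\tau_j=\frac{\eta_{j+1}-\eta_j}{h},\qquad \hat\tau_j=\frac{\tau_j}{\max(1,|\tau_j|)},\qquad
\sigma_j=n(|\tau_j|-1)_+,\qquad \psi_j=\sigma_j\hat\tau_j .
\]
All four quantities are zero for $j=0,n$. Let $e_j=(\psi_j+\psi_{j-1})/(\sigma_j+\sigma_{j-1})$, with $e_j=\hat\tau_j$ if the denominator vanishes. Thus $e_j$ is a convex combination of $\hat\tau_{j-1}$ and $\hat\tau_j$. The approximating problem is
\begin{equation}\label{ode}
\dot\eta_j=u(t,\eta_j)+\frac{\psi_j-\psi_{j-1}}h+\frac{\sigma_j-\sigma_{j-1}}h\,e_j
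=u(t,\eta_j)+\frac2h\,\frac{\sigma_j\psi_j-\sigma_{j-1}\psi_{j-1}}{\sigma_j+\sigma_{j-1}},
\end{equation}
with the convention $0/0=0$.

We take $\eta_1(0)=\alpha(-1)$. For $\tau_j(0)$ we take a value of $\alpha_s$ on $I_j$, of unit length, whose distance from the mean of $\alpha_s$ over $I_j$ does not exceed the average such distance. The resulting step functions converge to $\alpha_s$ in $L^1$. The right-hand side of \eqref{ode} is continuous and grows linearly, so there is a global solution.

Let $\eta^n$ and $e^n$ be the step functions equal to $\eta_j$ and $e_j$ on $I_j$. Let $\psi^n$ and $\sigma^n$ be the piecewise affine functions equal to $\psi_j$ and $\sigma_j$ at $s_j$. Since $\sigma_j\le\psi_j\cdot\tau_j$, summation by parts gives
\begin{equation}\label{A1}
\eta^n_t=u(t,\eta^n)+\psi^n_s+\sigma^n_se^n,\qquad |e^n|\le1,\qquad |\psi^n|\le\sigma^n,\qquad
\int\sigma^n\le-\int\psi^n_s\cdot\eta^n .
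\end{equation}

\begin{lem}[Energy estimate]\label{energy}
For every $T>0$,
\begin{equation}\label{A2}
\int_{Q_T}\big(|\psi^n_s|^2+|\sigma^n_s|^2+\psi^n_s\cdot u(t,\eta^n)\big)\le0 .
\end{equation}
The functions $\psi^n,\sigma^n$ are bounded in $L^2(0,T;H^1_0)$, the functions $\eta^n$ are bounded in $H^1(0,T;L^2)$, and $h\sum_j|\tau_j-\hat\tau_j|^2\le C_T/n$ on $[0,T]$.
\end{lem}

\begin{proof}
The energy $\mathcal E=\frac{nh}2\sum_j(|\tau_j|-1)_+^2$ vanishes at $t=0$. By the definition of $e_j$ we have $e^n\cdot\psi^n_s=\sigma^n_s$, and so
\[
\dot{\mathcal E}=h\sum_j\psi_j\cdot\dot\tau_j=-\int\psi^n_s\cdot\eta^n_t
=-\int\big(|\psi^n_s|^2+|\sigma^n_s|^2+\psi^n_s\cdot u\big).
\]
This gives \eqref{A2}, and also
\[
2\mathcal E(t)+\int_{Q_t}\big(|\psi^n_s|^2+|\sigma^n_s|^2\big)\le\int_{Q_t}|u|^2\le C_T\int_{Q_t}(1+|\eta^n|^2).
\]
By \eqref{A1}, $\int_{Q_t}|\eta^n_t|^2$ obeys a bound of the same form. Gronwall's lemma completes the proof.
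\end{proof}

\begin{lem}\label{taut}
Under the assumptions of Theorem \ref{T1}(i), we have $|\tau_j(t)|\ge1$ for $1\le j\le n-1$, and $\sum_{j=1}^{n-2}|\hat\tau_{j+1}(t)-\hat\tau_j(t)|\le C_t$ uniformly in $n$.
\end{lem}

\begin{proof}
Put $v_j=e^{-tA}\tau_j$ and $k_j^\pm=2\sigma_j^2/\big(h^2|\tau_j|(\sigma_j+\sigma_{j\pm1})\big)$, with $k_j^\pm=0$ if $\sigma_j=0$. By \eqref{ode},
\[
\dot v_j=k^-_{j+1}v_{j+1}+k^+_{j-1}v_{j-1}-(k_j^++k_j^-)v_j .
\]
The coefficients are bounded scalars and the off-diagonal ones are nonnegative. Hence $v_j(t)$ is a nonnegative combination of the initial vectors, so $v_j\in\K$ and $\tau_j\in\K$. Whenever $|\tau_j|\le1$ we have $\sigma_j=0$, and
\[
\tau_j\cdot\dot\tau_j=\tau_j\cdot A\tau_j+2h^{-2}\tau_j\cdot(\psi_{j+1}+\psi_{j-1})\ge0 .
\]
As $|\tau_j(0)|=1$, the first claim follows.

The cone $\K$ contains no line, so there is $\xi$ with $\xi\cdot v\ge|v|$ on $\K$. The vectors $m_j=v_j/(\xi\cdot v_j)$ satisfy
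\[
\dot m_j=a_j(m_{j+1}-m_j)+b_j(m_{j-1}-m_j),\qquad a_j,b_j\ge0,\quad b_1=a_{n-1}=0 .
\]
Such a system diminishes variation, cf.\ \cite{Harten}. Indeed, $D_j=m_{j+1}-m_j$ solves
$\dot D_j=a_{j+1}D_{j+1}+b_jD_{j-1}-(a_j+b_{j+1})D_j$, so $\sum_j|D_j|$ does not increase. Initially this sum is controlled by the variation of $\alpha_s$. Finally, $\hat\tau_j=e^{tA}m_j/|e^{tA}m_j|$ is a Lipschitz function of $m_j$ on the compact set $\K\cap\{\xi\cdot v=1\}$.
\end{proof}

\section{Existence of generalized solutions}\label{S3}

\begin{defn}[Generalized solution]\label{def}
A pair $(\eta,\sigma)$ is a generalized solution if $\eta\in H^1(0,T;L^2)$ and $\psi:=\sigma\eta_s\in L^2(0,T;H^1_0)$ for all $T$, if \eqref{eq} holds a.e., and if
\begin{equation}\label{constraint}
|\eta_s|\le1,\qquad \sigma\ge0,\qquad \sigma(1-|\eta_s|)=0\qquad\text{a.e.}
\end{equation}
It solves \eqref{H}, \eqref{BC} if in addition $\eta(0)=\alpha$.
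\end{defn}

The function $\eta$ is continuous, and $\sigma=|\psi|$ belongs to $L^2(0,T;H^1_0)$. Both $\psi_s$ and $\sigma_s$ vanish a.e.\ on $\{\sigma=0\}$, and $\eta_s\cdot\psi_s=\sigma_s$ a.e. Thus \eqref{eq} is still equivalent to the first line of \eqref{H}. The following lemma says that the tension does no work.

\begin{lem}\label{work}
Let $\eta$ and $\psi=\sigma\eta_s$ have the regularity of Definition \ref{def} and satisfy \eqref{constraint}. Then for a.e.\ $t$,
\[
\int\eta_t\cdot(\chi\psi)_s=0\qquad\text{for all }\chi\in H^1(I).
\]
\end{lem}

\begin{proof}
By linearity we may take $\chi\ge0$. Fix a time $t$ at which $\eta$ is differentiable in $L^2$, $\psi(t)\in H^1_0$, and \eqref{constraint} holds a.e.\ in $I$. The function
\[
t'\longmapsto\int\chi\,\psi(t)\cdot\eta_s(t')=-\int(\chi\psi(t))_s\cdot\eta(t')
\]
is at most $\int\chi\sigma(t)$, with equality at $t'=t$. Its derivative at $t$ is therefore zero.
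\end{proof}

Taking $\chi=1$, we see that every generalized solution satisfies \eqref{A1} and \eqref{A2} with $e=\eta_s$.

\begin{lem}[Passage to the limit]\label{limit}
Let $\eta^n,\psi^n,\sigma^n,e^n$ satisfy \eqref{A1} and \eqref{A2} on $Q_T$. Assume that $\eta^n\to\eta$ uniformly and weakly in $H^1(0,T;L^2)$, that $|\eta_s|\le1$, and that $\psi^n\rightharpoonup\psi$, $\sigma^n\rightharpoonup\sigma$ in $L^2(0,T;H_0^1)$. Assume also that $e^n\to\eta_s$ in $L^2(\mathcal T)$, where $\mathcal T=\{|\eta_s|=1\}$. Then $\psi=\sigma\eta_s$, and \eqref{eq}, \eqref{constraint} hold in $Q_T$.
\end{lem}

\begin{proof}
From \eqref{A1} we get $|\psi|\le\sigma$ and $\int_{Q_T}\sigma\le\int_{Q_T}\psi\cdot\eta_s$. Hence $\sigma=|\psi|=\psi\cdot\eta_s$, which gives $\psi=\sigma\eta_s$ and \eqref{constraint}. On $\mathcal T$ the product $\sigma^n_se^n$ converges weakly to $\sigma_s\eta_s$, so \eqref{eq} holds there. Outside $\mathcal T$ we have $\psi_s=0$ and $\sigma_s=0$ a.e. Lemma \ref{work} therefore yields
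\[
0=\int_{Q_T}\psi_s\cdot\eta_t=\int_{Q_T}\big(|\psi_s|^2+\sigma_s^2+\psi_s\cdot u(t,\eta)\big).
\]
Comparing with \eqref{A2}, we obtain
\[
\limsup_{n\to\infty}\int_{Q_T}\big(|\psi^n_s|^2+|\sigma^n_s|^2\big)\le\int_{Q_T}\big(|\psi_s|^2+\sigma_s^2\big).
\]
Thus $\sigma^n_s\to\sigma_s$ strongly. In particular $\sigma^n_se^n\to0$ outside $\mathcal T$, and \eqref{eq} holds there as well.
\end{proof}

The assumption on $e^n$ will be checked by the following observation: if $|f^n|\le1$ and $f^n\rightharpoonup\eta_s$, then
\begin{equation}\label{strong}
\int_{\mathcal T}|f^n-\eta_s|^2\le2\int_{\mathcal T}(1-f^n\cdot\eta_s)\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}: existence and part (i)]
By Lemma \ref{energy}, the piecewise affine interpolants of the beads are bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. They are therefore precompact in $C(\overline{Q_T})$, and they differ from $\eta^n$ by $O(h^{1/2})$. Along a diagonal subsequence, $\eta^n,\psi^n,\sigma^n$ converge as in Lemma \ref{limit} for every $T$, and $\eta(0)=\alpha$.

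The two step functions equal to $\hat\tau_{j-1}$ and to $\hat\tau_j$ on $I_j$ converge weakly to $\eta_s$. Hence $|\eta_s|\le1$. By \eqref{strong} both converge in $L^2(\mathcal T)$, and so does their pointwise convex combination $e^n$. Lemma \ref{limit} gives a generalized solution.

In case (i), Lemma \ref{taut} and Helly's theorem show that for each $t$ these step functions converge in $L^1(I)$. They have unit length except on one cell, so $|\eta_s|=1$ a.e.
\end{proof}

\section{Estimates of the tension and a maximum principle}\label{S4}

From now on $(\eta,\sigma)$ is an arbitrary generalized solution, and $f=\eta_s\cdot\nabla u(t,\eta)\eta_s$.

\begin{lem}[Semiconvexity]\label{tension}
The following holds for a.e.\ $t$. Let $F\in L^\infty(I)$ be nonnegative, with $F\ge f$ a.e.\ on $\{\sigma>0\}$. Let $\sigma^*$ solve $-2\sigma^*_{ss}=F$, $\sigma^*(\pm1)=0$. Then $\sigma^*-\sigma$ is concave and nonnegative. Moreover, with $F_0=\|F\|_\infty$,
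\begin{equation}\label{bounds}
\sigma\le\frac{F_0}4w,\qquad |\sigma_s|\le F_0,\qquad \int(\sigma+|\sigma_s|)\le CF_0\int_{\{\sigma>0\}}w .
\end{equation}
\end{lem}

\begin{proof}
On the open set $\{s:\sigma(t,s)>0\}$, the unit vector $\eta_s=\psi/\sigma$ belongs to $H^1_{loc}$, and $\eta_t=u+2\sigma_s\eta_s+\sigma\eta_{ss}$. Apply Lemma \ref{work} with $\chi=\phi/\sigma$, where $\phi$ is a test function supported in this set. We find
\[
-2\sigma_{ss}+|\eta_{ss}|^2\sigma=f\qquad\text{on }\{\sigma>0\}.
\]
Thus $g=\sigma^*-\sigma$ is locally concave there. At a zero of $\sigma$, the concave function $\sigma^*$ touches $g$ from above. So the continuous function $g$ has a local supporting line from above at every point of $I$, and is concave. It vanishes at $\pm1$ and is therefore nonnegative.

Now let $J=(a,b)$ be a component of $\{\sigma>0\}$, and put $P=F_0(s-a)(b-s)/4$. On $J$ the function $P-\sigma$ is concave and lies between $0$ and $P$. Hence $\sigma\le P$ and $|\sigma_s|\le F_0|J|/2$ on $J$. Since $\int_Jw\ge|J|^2/4$, this proves \eqref{bounds}.
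\end{proof}

We may always take $F=\Lambda$. Since $\sigma_s(t,1)\le0\le\sigma_s(t,-1)$, the extension of $\sigma$ by zero satisfies $\sigma_{ss}\ge-\Lambda/2$ on $\R$, and
\begin{equation}\label{osl}
\int\sigma_s\phi_s\le\frac\Lambda2\int\phi\qquad\text{for all Lipschitz }\phi\ge0\text{ on }\bar I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $(\tilde\eta,\tilde\sigma)$ be the classical solution, and put
\[
\tau=\tilde\eta_s,\qquad R=\mathrm{Id}-\tfrac12\tau\otimes\tau=(\mathrm{Id}+\tau\otimes\tau)^{-1},\qquad D=\eta-\tilde\eta,\qquad E=\frac12\int RD\cdot D .
\]
The function $N=\sigma-\tau\cdot\psi=\sigma(1-\tau\cdot\eta_s)=\frac12\sigma|D_s|^2$ belongs to $H^1_0$ for a.e.\ $t$. Using $\tau_s\cdot\tau=0$, we compute
\[
R(\psi_s+\sigma_s\eta_s)=\psi_s+\sigma_sRD_s+\tfrac12\big(N_s+\sigma\,\tau_s\cdot D_s\big)\tau .
\]
Consequently,
\[
\dot E\le CE+\int D\cdot(\psi-\tilde\sigma\tau)_s+\int\sigma_sRD_s\cdot D
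+\frac12\int N_s\,\tau\cdot D+\frac12\int\sigma(\tau_s\cdot D_s)(\tau\cdot D).
\]
We estimate the four integrals in turn. By \eqref{bounds}, $\tilde\sigma\ge c'\sigma$ for some $c'>0$, so the first is
\[
-\int N-\int\tilde\sigma(1-\tau\cdot\eta_s)\le-(1+c')\int N .
\]
The second is at most $CE$, by \eqref{osl} with $\phi=RD\cdot D$ and by the bound on $\sigma_s$. The third equals
\[
\frac12\int N\big(1-\tau\cdot\eta_s-\tau_s\cdot D\big)\le(1+C\|D\|_\infty)\int N .
\]
The fourth is at most $\frac{c'}2\int N+CE$. Hence $\dot E\le CE$ as long as $\|D\|_\infty$ is small. Since $D$ is continuous and $D(0)=0$, we get $D\equiv0$. The equation then gives $\psi_s=(\tilde\sigma\tau)_s$, so $\sigma=\tilde\sigma$.
\end{proof}

\begin{lem}[Maximum principle]\label{max}
Let $u=Ax$. Then $e^{-tA}\eta(t,s)$ lies in the convex hull of $\alpha(\bar I)$. If $\alpha_s$ takes values in a closed convex cone $\K$, then for every $t$ we have $e^{-tA}\eta_s(t,\cdot)\in\K$ a.e.
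\end{lem}

\begin{proof}
For $\xi\in\R^d$, the function $z=\xi\cdot e^{-tA}\eta$ solves $z_t=(\sigma z_s)_s+\sigma_sz_s$, and $z_s$ is bounded on $Q_T$. It suffices to show that $z$ stays in its initial range, and that it stays nondecreasing in $s$ if it is so initially.

Extend $\sigma$ by zero. Mollify it in $s$ at scale $\delta$ with a symmetric decreasing kernel, then in $t$ at a sufficiently fine scale, and add $\delta$. The resulting smooth function $a$ satisfies
\[
a\ge\delta,\qquad a_{ss}\ge-\Lambda/2,\qquad a_s(t,1)\le0\le a_s(t,-1),\qquad
\int_{Q_T}\Big(\frac{(a-\sigma)^2}\delta+(a_s-\sigma_s)^2\Big)\to0
\]
as $\delta\to0$. Let $Z$ solve $Z_t=(aZ_s)_s+a_sZ_s$ with $Z_s(t,\pm1)=0$. Choose $Z(0)$ smooth, constant near $\pm1$ and $\delta$-close to $z(0)$. We also take it with values in the range of $z(0)$, and nondecreasing if $z(0)$ is. The classical maximum principle, applied to $Z$ and to $Z_s$, shows that $Z$ has both required properties. For $D=z-Z$,
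\begin{align*}
\frac12\frac d{dt}\int D^2&=-\int aD_s^2+\int(a-\sigma)z_sD_s+\int a_sD_sD+\int(\sigma_s-a_s)z_sD\\
&\le C\int D^2+C\int\Big(\frac{(a-\sigma)^2}\delta+(a_s-\sigma_s)^2\Big),
\end{align*}
where the third integral was treated as in \eqref{osl}. Thus $Z(t)\to z(t)$ in $L^2$ for every $t\le T$.
\end{proof}

\section{Limits of arbitrary threads}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: limits of time shifts.} Write $\eta=\eta^+p+\eta^-$, where $\eta^-$ lies in the stable subspace of $A$. By Lemma \ref{max}, $\eta^-(t)\to0$ uniformly. Given $t_n\to\infty$, the functions
\[
\eta^n(t,s)=\eta(t_n+t,s)-e^{\mu t}\,\overline{\eta^+}(t_n)\,p
\]
are generalized solutions with uniformly bounded initial values. They satisfy \eqref{A1} and \eqref{A2}, so the bounds in Lemma \ref{energy} hold for them. By Lemma \ref{limit} and \eqref{strong}, a subsequence converges uniformly on $\overline{Q_1}$ to a generalized solution of the form $x(t,s)p$. For it $\psi=\chi p$ with a scalar $\chi$, and
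\[
x_t=\mu x+2\chi_s,\qquad \chi=|\chi|x_s,\qquad \bar x=0 .
\]
Lemma \ref{work} gives $\mu\frac d{dt}\int x^2=2\int x_t^2$. Thus $\int x^2$ is nondecreasing, and it is constant on a time interval only if $x$ is stationary there.

\emph{Step 2: stationary states.} If $\mu x+2\chi_s=0$, then $\chi\in C^{1,1}(\bar I)$, and $2\chi_{ss}=-\mu\operatorname{sgn}\chi$ where $\chi\ne0$. Hence $\chi_s^2+\mu|\chi|$ is constant. If the constant is zero, then $x=0$. Otherwise all zeros of $\chi$ are simple, with the same $|\chi_s|$. The graph of $\chi$ then consists of $k$ congruent parabolic arches of alternating signs, and $x=\pm z_k$. On stationary states, $\int x^2$ therefore takes only the values $2/(3k^2)$, $k\in\mathbb N\cup\{\infty\}$.

\emph{Step 3: convergence.} Suppose that $V(t)=\int|\eta-\bar\eta|^2$ has no limit. Choose $\liminf V<a<b<\limsup V$, where $b$ is not one of the values just found. There are intervals $[t_n,t_n']$ with $t_n\to\infty$, $V(t_n)=b$, $V(t_n')=a$, and $V\le b$ in between. By Step 1, a subsequence of $V(t_n+\cdot)$ converges uniformly on $[0,1]$. Along it, $t_n'-t_n$ is bounded away from zero. The limit $x$ then has $\int x^2=b$ on a nontrivial time interval, so it is stationary there. This contradicts the choice of $b$.

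Hence $V$ converges, and all the limits in Step 1 are stationary with the same $k$. The set of limit points of $\eta-\bar\eta$ in $C(\bar I)$ is connected and contained in $\{z_kp,-z_kp\}$, so it is a single point.
\end{proof}

\section{Straightening}\label{S6}

We now assume the hypotheses of Theorem \ref{T2}. Constants may depend on the solution. Write $\eta=xp+yq$ and $\lambda=\dot\rho/\rho=p\cdot Ap$.

\begin{lem}\label{cone}
There is $t_0$ such that for $t\ge t_0$
\begin{equation}\label{slope}
\lambda\ge c/\rho,\qquad x_s\ge0,\qquad |y_s|\le C\rho^{-2}x_s,\qquad \int wx_s>0 .
\end{equation}
\end{lem}

\begin{proof}
We have $A\ell^\perp=-\mu\ell^\perp$ and $A\ell=\mu\ell+\nu\ell^\perp$ for some $\nu$. If $\mu>0$, then $\lambda\to\mu$. If $\mu=0$, then $\nu\ne0$, $\rho^2=1+\nu^2t^2$ and $\lambda\rho\to|\nu|$. This gives the first inequality.

By Lemma \ref{max}, $\eta_s$ is a nonnegative multiple of $e^{tA}(\ell+\vartheta\ell^\perp)=\rho p+\vartheta e^{tA}\ell^\perp$ for some $|\vartheta|\le1/\kappa$. Here $|e^{tA}\ell^\perp|\le1$, and $q\cdot e^{tA}\ell^\perp=1/\rho$ because $\det e^{tA}=1$. The second and third inequalities follow.

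The same representation shows that $\ell\cdot\eta_s\ge c_T|\eta_s|$ on $Q_T$. Put $Y=\int w\,\ell\cdot\eta_s=\int2s\,\ell\cdot\eta$. By \eqref{eq} and \eqref{bounds},
\[
\dot Y\ge\mu Y-C\int(\sigma+|\sigma_s|)\ge-C\int_{\{\sigma>0\}}w\ge-C_TY .
\]
So $Y>0$ at all times and $\eta_s(t,\cdot)\not\equiv0$. Together with the third inequality, this gives the fourth.
\end{proof}

For $t\ge t_0$ we use the time $r=\log\rho$ and the rescaled tension $\varsigma=\sigma/\lambda$, increasing $t_0$ when needed. Since $\dot p=(q\cdot Ap)q$, equation \eqref{eq} becomes
\begin{equation}\label{xy}
x_r=x+By+\LL x,\qquad y_r=-y+\LL y,\qquad \LL v:=(\varsigma v_s)_s+\varsigma_sv_s ,
\end{equation}
where $B=(p\cdot Aq+q\cdot Ap)/\lambda=O(\rho)$.

On $\{\sigma>0\}$ we have $x_s=\sqrt{1-y_s^2}=1+O(\rho^{-4})$. For large $t$ it follows that on this set
\[
f/\lambda=x_s^2-y_s^2+Bx_sy_s\le F:=1+By_s+\rho^{-4}.
\]
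Note that $F=1+O(\rho^{-1})$ on all of $I$. Let $\varsigma^*$ solve $-2\varsigma^*_{ss}=F$, $\varsigma^*(\pm1)=0$, so that $\varsigma^*=(1+O(\rho^{-1}))w/4$. By Lemma \ref{tension}, the \emph{tension deficit} $g=\varsigma^*-\varsigma$ is concave and $0\le g\le\varsigma^*$. With $G=\int g$, concavity gives
\begin{equation}\label{g}
\|g\|_\infty\le G\le C,\qquad \|wg_s\|_\infty\le2G,\qquad g\ge\tfrac14\|g\|_\infty w .
\end{equation}

\begin{lem}[Longitudinal estimate]\label{long}
The quantity $\zeta=\int w(1-x_s)$ satisfies
\[
\zeta(r)+\int_r^{r+1}G\,dr'\le C\rho^{-4}.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Put $X=\int wx_s=\int2sx=\frac43-\zeta$ and $m=\int_{\{\sigma>0\}}w$. Then $m\le(1+C\rho^{-4})X$. By \eqref{bounds},
\[
\int2s\,\LL x=-2\int\varsigma x_s+2\int s\varsigma_sx_s=-4\int\varsigma+O(\rho^{-4}m).
\]
Hence
\begin{equation}\label{X}
X_r=X+B\int wy_s-4\int\varsigma+O(\rho^{-4}m).
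\end{equation}
Since $4\int\varsigma^*=\int wF$, this implies
\begin{equation}\label{zeta}
\zeta_r=\zeta-4G+O(\rho^{-4}).
\end{equation}

\emph{Step 2.} Let $\theta\in[0,1]$ be the maximum of $w$ on the set $\{s\in\bar I:\sigma=0\}$. On this set $g=\varsigma^*\ge w/5$. Also, $\{w\le\theta\}$ has measure at most $2\theta$. From \eqref{g} we obtain
\begin{equation}\label{theta}
G\ge\theta/5,\qquad g\ge\theta w/20,\qquad \zeta\le2\theta^2+C\rho^{-4}.
\end{equation}
In particular,
\[
4\int\varsigma=4\int_{\{\sigma>0\}}(\varsigma^*-g)\le(1+C\rho^{-1}-\theta/5)\,m .
\]
By \eqref{slope}, $|B\int wy_s|\le C\rho^{-1}X$. Thus \eqref{X} gives $X_r\ge(\theta/5-C\rho^{-1})X$. As $0<X\le4/3$ and $\rho=e^r$, the function $\theta$ is integrable in $r$. By \eqref{theta} so is $\zeta$. Since $\zeta_r$ is bounded, $\zeta\to0$.

\emph{Step 3.} For large $r$ we have $2G\ge6\zeta-C\rho^{-4}$. If $\theta\le1/30$, this follows from \eqref{theta}. If $\theta>1/30$, it follows from $2G\ge1/75$ and $\zeta\to0$. Inserting it in \eqref{zeta}, we get
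\[
\zeta_r+5\zeta+2G\le Ce^{-4r},
\]
and the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $0\le1-x_s\le1$, we have $\int(1-x_s)\le2\delta+\zeta/\delta$ for any $\delta>0$. Take $\delta=\rho^{-2}$. Lemma \ref{long} and \eqref{slope} then give \eqref{straight}. It remains to prove \eqref{profile}.

\emph{Step 1: the linear part.} Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(I;w\,ds)$, and put $\mathfrak a(v,v')=\frac14\int w^2v_sv'_s$. The monic Jacobi polynomials $P_0=1$, $P_1=s$, $P_2=s^2-\frac15,\dots$ form an orthogonal basis. For Lipschitz $v$ they satisfy
\[
\mathfrak a(P_k,v)=\tfrac14k(k+3)\langle P_k,v\rangle .
\]
Decompose orthogonally
\[
y=a_0+a_1s+z,\qquad z=a_2P_2+\tilde z,\qquad \tilde z\perp P_0,P_1,P_2 .
\]
Then $\mathfrak a(\tilde z,\tilde z)\ge\frac92\|\tilde z\|^2$. By \eqref{slope}, $|a_1|+\|z\|_\infty+\|z_s\|_\infty\le L:=C\rho^{-2}$.

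We also need an interpolation bound. We have $|z|\ge\|z\|_\infty/2$ on an interval $J$ of length $\|z\|_\infty/(2L)$, and $\int_Jw\ge|J|^2/4$. Hence
\begin{equation}\label{interp}
\|z\|_\infty\le C\rho^{-1}\|z\|^{1/2}.
\end{equation}

\emph{Step 2: the remainder.} By the definition of $\varsigma^*$,
\[
\varsigma=(1+\varepsilon)\frac w4+b-g,\qquad \varepsilon=Ba_1+\rho^{-4}=O(\rho^{-1}),
\]
where $-2b_{ss}=Bz_s$ and $b(\pm1)=0$. By \eqref{interp}, $|b|+|b_s|\le C|B|\|z\|_\infty\le C\|z\|^{1/2}$. Put $\beta=b-g$ and test the second equation of \eqref{xy} with $wv$, where $v$ is Lipschitz:
\begin{equation}\label{weak}
\langle y_r+y,v\rangle+(1+\varepsilon)\,\mathfrak a(y,v)=\int y_s\big[(w\beta_s-w_s\beta)v-\beta wv_s\big].
\end{equation}
The identity $\int2s^2|v|=\int w\,(s|v|)_s$ implies $\int|v|\le C\int w(|v|+|v_s|)$. In view of \eqref{g}, the absolute value of the right-hand side of \eqref{weak} is at most
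\[
S\,\big(\|v\|+\mathfrak a(v,v)^{1/2}\big),\qquad S:=C\rho^{-2}\big(\|z\|^{1/2}+G\big).
\]
Choose $v=P_2$ and $v=\tilde z$. For large $r$ we obtain
\begin{equation}\label{modes}
\Big|\frac{da_2}{dr}+\frac72a_2\Big|\le C\big(S+\rho^{-1}\|z\|\big),\qquad
\frac d{dr}\|\tilde z\|^2+10\|\tilde z\|^2\le CS^2 .
\end{equation}

\emph{Step 3: iteration.} Suppose that $\|z\|\le C\rho^{-\gamma}$ for some $\gamma\in[2,7/2]$, and put $\gamma'=2+\gamma/2\le15/4$. Since $G^2\le CG$, Lemma \ref{long} shows that the norm of $S+\rho^{-1}\|z\|$ in $L^2(r,r+1)$ is $O(\rho^{-\gamma'})$. Then \eqref{modes} gives $\|\tilde z\|=O(\rho^{-\gamma'})$ and
\[
a_2=O(\rho^{-\gamma'})\quad\text{if }\gamma'<\tfrac72,\qquad
a_2=c_*\rho^{-7/2}+O(\rho^{-\gamma'})\quad\text{if }\gamma'>\tfrac72 .
\]
The supposition holds for $\gamma=2$. It therefore holds for $\gamma=3$, and a fortiori for $\gamma=5/2$. From $5/2$ we reach $13/4$, and from $13/4$ we reach $7/2$. A last application with $\gamma=7/2$ gives \eqref{profile}.
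\end{proof}

\begin{rem}[The exponent $7/2$ is attained]
Let $u=(x_1,-x_2)$, so that $\rho=e^t$ and $B=0$. Take the initial thread with $x_s>0$ and $y=\delta P_2$, where $\delta>0$ is small. We may use $t_0=0$ and $F=1$, and Lemma \ref{max} gives $|y_s|\le C\delta\rho^{-2}$. The errors in \eqref{zeta} and \eqref{theta} are now $O(\delta^2\rho^{-4})$, and $\zeta(0)=O(\delta^2)$. So $\zeta$ stays small, and Step 3 of Lemma \ref{long} yields $\int_r^{r+1}G\le C\delta^2\rho^{-4}$. In \eqref{weak} we have $\varepsilon=0$ and $\beta=-g$, whence $|\frac{da_2}{dr}+\frac72a_2|\le C\delta\rho^{-2}G$. Thus $c_*=\delta+O(\delta^3)\ne0$.
\end{rem}

\begin{rem}[On the hypothesis of Theorem \ref{T2}]
In the same flow, the folded threads $(z_k,0)$ are stationary. The pair $\eta=(0,e^{-t}s)$, $\sigma=0$ is a generalized solution with $\ell\cdot\alpha_s=0$ that shrinks to a point. Hence every limit listed in Theorem \ref{T3} occurs, and Theorem \ref{T2} fails for $\kappa=0$.
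\end{rem}

\end{document}
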